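# Quillen's $S^{-1}S$ construction for $\mathbb E_1$-monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehner proved that the diagonal homotopy orbits $(M\times M)_{hM}$ of an $\mathbb E_n$-monoid $M$ are its group completion when $n\ge2$. We treat $n=1$. The conclusion holds for every homotopy commutative $\mathbb E_1$-monoid, with no coherence assumption. Under the Ore hypothesis of the group completion theorem, we show that the comparison map is always acyclic, and we determine exactly when it is an equivalence. The Ore hypothesis is itself necessary when $\pi_0M$ is left cancellative, or finitely generated and commutative. We also extend the theorem to all $\infty$-topoi, answering a question of Lehner.

## 1. Introduction

"Monoid" means $\mathbb E_1$-monoid, in spaces unless stated otherwise. Limits and colimits are $\infty$-categorical, and homology is integral. For a monoid $M$ put
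$$P=\pi_0M,\qquad G=M^{\rm gp}=\Omega BM,\qquad \Gamma=\pi_0G .$$
Write $\bar a\in\Gamma$ for the class of $a\in M$, and $\bar P\subset\Gamma$ for the image of $P$.

Let $M$ act on $M\times M$ by diagonal left multiplication. We study the natural map
$$\delta\colon Q(M):=(M\times M)_{hM}\longrightarrow (G\times G)_{hG}\simeq G,\qquad (a,b)\mapsto a^{-1}b .$$
In the notation of [Le],
$$Q(M)\simeq|\mathbf GM|\simeq\operatorname{colim}_{\mathbf EM}M^{\to}\simeq\operatorname{colim}_{\mathbf BM}M^\circlearrowleft\times M^\circlearrowleft ,$$
where $\mathbf BM$ is the one-object $\infty$-category of $M$ and $\mathbf EM=\mathbf BM_{*/}$. These identifications are formal and hold for every $M$. The question is when $\delta$ is an equivalence.

### Previous results

Quillen's $S^{-1}S$ theorem [Gra] says that $\delta$ is an equivalence for symmetric monoidal groupoids with faithful translations. Gurski, Johnson and Osorno [GJO] gave a symmetric monoidal 2-categorical version.

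The strongest result I know is Lehner's [Le, Theorem 1.1]: $\delta$ is an equivalence for every $\mathbb E_n$-monoid with $n\geq2$. His proof uses the second multiplication to make $Q(M)$ a loop space, so that a homology computation suffices. It therefore does not apply when $n=1$. In [Le, Remark 1.6] he asks whether the theorem holds in an arbitrary $\infty$-topos.

For $\mathbb E_1$-monoids, the known results concern a mapping telescope of $M$. Under an Ore hypothesis, the map from the telescope to $G$ is a homology isomorphism [Qu, MS]. It is acyclic for homotopy commutative $M$ [RW, MP], and more generally under the Ore hypothesis [Gri]. It is usually not an equivalence, so a plus construction is needed. A telescope theorem in $\infty$-topoi is proved in [BEH+, §3].

The general calculus of fractions [Ci, Theorem 7.2.8], [ACK] shows that $\delta$ is an equivalence once one knows that right multiplication on one factor acts invertibly on $Q(M)$. Here that hypothesis is equivalent to the conclusion.

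### New results

**Theorem A.** *The map $\delta$ is an equivalence for every homotopy commutative $\mathbb E_1$-monoid. It suffices that, for each $s\in M$, the maps $x\mapsto sx$ and $x\mapsto xs$ be homotopic.*

This follows from a criterion involving two conditions. The first is the Ore hypothesis on the Pontryagin ring.

> **(H)** For all $s\in P$ and $\alpha\in H_*M$ there are $t\in P$ and $\beta\in H_*M$ with $t\alpha=\beta s$. Moreover, if $\alpha s=0$, then $t\alpha=0$ for some $t\in P$.

The second concerns fundamental groups. We write $t\cdot\gamma$ and $\gamma\cdot t$ for the translates of a loop $\gamma$ by a point $t$. For $s\in P$ and $y\in M$, let $K_s(y)\subset\pi_1(M,y)$ be the subgroup generated by the loops that are freely homotopic to some $\beta\cdot a$, where $\beta$ is a loop in $M$ and $\bar a\in\bar P\bar s$. If $P\to\Gamma$ is injective, it is enough to use $a=s$.

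> **(F)** For all $s\in P$, $x\in M$ and $\gamma\in\pi_1(M,x)$ there is $t\in M$ with $t\cdot\gamma\in K_s(tx)$.

**Theorem B.** *Let $M$ be an $\mathbb E_1$-monoid.*

1. *Suppose (H) holds. Then $\delta$ is acyclic, and it is an equivalence if and only if (F) holds.*
2. *Suppose $P$ is left cancellative, or finitely generated and commutative. If $\delta$ is a homology isomorphism, then (H) holds.*

*Hence, for $P$ as in (2), $\delta$ is an equivalence if and only if both (H) and (F) hold.*

Section 7 shows that (H) and (F) are independent, even when $P=\mathbb N$. It also shows that some hypothesis on $P$ is needed in (2). I do not know whether commutativity of $P$ alone suffices there.

Lehner's formula for $\Omega M^{\rm gp}$ [Le, Theorem 1.2], which he also proves for $n\ge2$, does not need (F).

**Theorem C.** *If an $\mathbb E_1$-monoid $M$ satisfies (H), then*
$$\Omega M^{\rm gp}\simeq\operatorname{colim}_{x\in\mathbf EM}\operatorname{Aut}(x),$$
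*where $\operatorname{Aut}(x)=\Omega_xM$ and the colimit is taken in $\mathbb E_1$-groups.*

Finally, let $\mathcal C$ be an $\infty$-category with finite products and geometric realizations, such that each functor $U\times-$ preserves geometric realizations. Examples include all $\infty$-topoi (hypercomplete or not), motivic spaces, and $\mathrm{Cat}_\infty$. Orbits and relative tensor products in $\mathcal C$ are defined by bar constructions.

**Theorem D.** *Let $M$ be a homotopy commutative $\mathbb E_1$-monoid in $\mathcal C$. More generally, assume only that each $\operatorname{Map}(U,M)$ satisfies (H) and (F). Then the simplicial object*
$$Q_\bullet M\colon[k]\mapsto(M^{k+1})_{hM}$$
*is a group object, and it is the group completion of $M$. In particular $M^{\rm gp}\simeq(M\times M)_{hM}$. Moreover:*

1. *$(M\times Y)_{hM}\simeq M^{\rm gp}\otimes_MY$ for every left $M$-object $Y$.*
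2. *If $M$ is an $\mathbb E_n$-monoid with $2\le n\le\infty$, then $Q_\bullet M$ is its group completion as an $\mathbb E_n$-monoid.*
3. *If $\mathcal C$ is an $\infty$-topos, then $(M\times M)_{hM}\simeq\Omega BM$.*

The main new step is Section 4, where we compute the kernel of $\delta$ on fundamental groups without having a multiplication on $Q(M)$.

## 2. Preliminaries

### Acyclic maps

A map of spaces is *acyclic* if its fibres have the homology of a point. We use the following standard facts; see [Ra] and [BEH+, §3].

* **(A1)** The acyclic maps are the epimorphisms of spaces. They are closed under colimits, finite products and retracts.
* **(A2)** If $f$ and $gf$ are acyclic, so is $g$.
* **(A3)** An acyclic map is bijective on $\pi_0$ and surjective on each $\pi_1$, with perfect kernel. It is an equivalence if and only if all these kernels are trivial.

### Localization

An *$M$-space* is a functor from $\mathbf BM$ to spaces. Every $M$-space is a colimit of copies of $M$. The $M$-maps $M\to Y$ are the orbit maps $o_y\colon m\mapsto my$. For $Y=M$ these are the right multiplications $r_a$.

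Let $\Lambda Y=G\otimes_MY$ be the left Kan extension of $Y$ along the localization $\mathbf BM\to BM$. The functor $\Lambda$ preserves colimits, and
$$\Lambda M=G,\qquad(\Lambda Y)_{hG}=Y_{hM}.$$
If $M$ acts on $Y$ by equivalences, the unit $Y\to\Lambda Y$ is an equivalence. The same statements hold for right actions and for actions in the derived category $D(\mathbb Z)$. Also, $\Lambda$ commutes with singular chains $C_*$.

The projections give a map
$$\kappa_{Y,Z}\colon\Lambda(Y\times Z)\to\Lambda Y\times\Lambda Z .$$
Taking $G$-orbits of $\kappa_{M,Y}$ gives
$$\delta_Y\colon(M\times Y)_{hM}\to(G\times\Lambda Y)_{hG}\simeq\Lambda Y,$$
and $\delta_M=\delta$. A $G$-space $X$ with an equivariant map to $G$ splits naturally as $G\times X_{hG}$. Therefore
$$\kappa_{M,Y}\simeq\mathrm{id}_G\times\delta_Y. \tag{2.1}$$

**Lemma 2.1.** *If $\delta$ is an equivalence, then so are all $\kappa_{Y,Z}$ and all $\delta_Y$. The same holds with "homology isomorphism" in place of "equivalence".*

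*Proof.* By (2.1), $\kappa_{M,M}$ has the property in question. The source and target of $\kappa_{Y,Z}$ preserve colimits in each variable, so every $\kappa_{Y,Z}$ has it. Now apply (2.1) again. ∎

### A lemma on groups

**Lemma 2.2.** *Let $K\subset A\times B$ be the normal closure of a family of perfect subgroups. Then $K=\mathrm{pr}_A(K)\times\mathrm{pr}_B(K)$.*

*Proof.* The group $K$ is perfect, hence so is $K'=\mathrm{pr}_A(K)$. For $(a,b)\in K$ and $a'\in K'$, normality gives
$$([a,a'],1)=[(a,b),(a',1)]\in K.$$
So $K'\times1\subset K$. The other factor is symmetric. ∎

## 3. The telescope

*In Sections 3 and 4 we assume that (H) holds and that $P$ is countable.* Countability is removed in Section 5.

Condition (H) in degree zero shows that for all $x,s\in P$ there is $t\in P$ with $tx\in Ps$. Given points $t_1,t_2,\ldots\in M$, write $t_{j,i}=t_j\cdots t_{i+1}$ and $t_{i,i}=1$. We choose these points so that
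$$\text{for all }i\ge0\text{ and }s\in P\text{ there is }j>i\text{ with }[t_{j,i}]\in Ps. \tag{3.1}$$
To do so, list the pairs $(i,s)$ so that each occurs infinitely often. If the $j$th pair has $i<j$, choose $t_j$ with $[t_jt_{j-1,i}]\in Ps$. Otherwise put $t_j=1$. Every tail of the sequence also satisfies (3.1).

For an $M$-space $Y$ define the space
$$TY=\operatorname{colim}\big(Y\xrightarrow{t_1}Y\xrightarrow{t_2}\cdots\big),$$
with stages numbered from $0$. The functor $T$ preserves colimits and finite limits. There is a natural map
$$\theta_Y\colon TY\to T\Lambda Y\simeq\Lambda Y,$$
given at stage $i$ by $y\mapsto t_{i,0}^{-1}y$. The space $TM$ is a right $M$-space, on which $a$ acts by $\rho_a=T(r_a)$.

The next lemma is the classical group completion theorem; compare [Ni].

**Lemma 3.1.** *The maps $\rho_a$ and $\theta_M$ are homology isomorphisms.*

*Proof.* Condition (H) says that each element of the kernel or cokernel of $r_a$ on $H_*M$ is killed by left multiplication by some element of $P$. By (3.1) and exactness of filtered colimits, $\rho_a$ is a homology isomorphism.

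Thus $M$ acts invertibly on $C_*TM$, and the unit $TM\to TM\otimes_MG$ is a homology isomorphism. Since $TM\otimes_MG=TG\simeq G$, this unit is $\theta_M$. ∎

**Lemma 3.2.** *Let $i\ge0$, $h\in G$ and $\omega\in\pi_1(G,h)$. There are $j\ge i$ and a loop $\gamma\in\pi_1(M,t)$, where $t=t_{j,i}$, such that $\gamma\cdot h=t\cdot\omega$ in $\pi_1(G,th)$.*

*Proof.* The fundamental groups of $G$ are abelian, so we may identify them with the first homology groups of its components. Apply Lemma 3.1 to the tail $t_{i+1},t_{i+2},\dots$. It shows that
$$\operatorname{colim}_j\pi_1(M,t_{j,i})\to\pi_1(G,1),\qquad\gamma\mapsto t_{j,i}^{-1}\cdot\gamma,$$
is surjective. Choose $\gamma$ mapping to $\omega\cdot h^{-1}$. ∎

For $Y=M$, the following proposition is Gritschacher's theorem [Gri]. We include a short proof based on his idea that the monodromy is stably trivial. The passage to general $Y$ follows [BEH+, Proposition 3.2].

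**Proposition 3.3.** *The map $\theta_Y$ is acyclic for every $M$-space $Y$.*

*Proof.* Both $T$ and $\Lambda$ preserve colimits, so by (A1) we may assume $Y=M$.

Let $\Phi_h$ be the fibre of $M\to G$ over $h$. Multiplication gives maps $\ell_t\colon\Phi_h\to\Phi_{th}$, natural in $(t,h)\in M\times G$. The source does not depend on $t$. Hence, for $\gamma\in\pi_1(M,t)$, monodromy along $\gamma\cdot h$ fixes the image of $H_*\Phi_h$ in $H_*\Phi_{th}$ pointwise.

The fibre of $\theta_M$ over $g$ is $F_g=\operatorname{colim}_i\Phi_{t_{i,0}g}$, naturally in $g$. Let $\omega\in\pi_1(G,g)$, and represent a class in $H_*F_g$ by $\xi\in H_*\Phi_h$, where $h=t_{i,0}g$. Lemma 3.2, applied to $t_{i,0}\cdot\omega$, gives $t=t_{j,i}$ and $\gamma\in\pi_1(M,t)$ with
$$\gamma\cdot h=t_{j,0}\cdot\omega.$$
At stage $j$, the element $\omega$ acts by monodromy along this loop, and that monodromy fixes $(\ell_t)_*\xi$. So $\pi_1(G,g)$ acts trivially on $H_*F_g$.

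The fibre $F_g$ is nonempty by Lemma 3.1. Suppose $q$ is least with $\widetilde H_qF_g\ne0$. Over the component of $g$, the Serre spectral sequence identifies the relative homology of $\theta_M$ in degree $q+1$ with the coinvariants of $\widetilde H_qF_g$. These are nonzero because the action is trivial. This contradicts Lemma 3.1. ∎

**Corollary 3.4.** *All $\kappa_{Y,Z}$ are acyclic, and so is $\delta$.*

*Proof.* Under the equivalence $T(Y\times Z)\simeq TY\times TZ$ we have
$$\kappa_{Y,Z}\circ\theta_{Y\times Z}\simeq\theta_Y\times\theta_Z.$$
Apply Proposition 3.3, (A1), (A2) and (2.1). ∎

## 4. Fundamental groups

For $u\in\Gamma$, let $W_u$ be the component of $TM$ over $u$. Put
$$\Pi_u=\pi_1W_u,\qquad N_u=\ker(\Pi_u\to\pi_1G).$$
The group $N_u$ is perfect and $\Pi_u/N_u$ is abelian, so $N_u$ is the commutator subgroup of $\Pi_u$. The map $\rho_a$ sends $W_w$ to $W_{w\bar a}$. We suppress base points when taking normal closures.

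**Lemma 4.1.** *On each component of $TY$, the kernel of $\pi_1(\theta_Y)$ is the normal closure of the subgroups $T(o_y)_*N_w$. Here $(y,w)\in Y\times\Gamma$ ranges over the pairs for which $T(o_y)$ maps $W_w$ into that component.*

*Proof.* These subgroups lie in the kernel by naturality of $\theta$. Let $Z$ be the 1-type obtained from $\tau_{\le1}TY$ by dividing each fundamental group by the stated normal closure. It suffices to show that the map $f\colon TY\to Z$ factors through $\theta_Y$.

Write $Y=\operatorname{colim}_\lambda Y_\lambda$ with each $Y_\lambda\simeq M$. By (A1), each map
$$\operatorname{Map}(\Lambda Y_\lambda,Z)\to\operatorname{Map}(TY_\lambda,Z)$$
is an inclusion of components. The restriction of $f$ to $TY_\lambda$ kills every $N_w$, so it lies in the image. The fibre over this restriction is therefore contractible.

Passing to the limit over $\lambda$, the fibre of $\operatorname{Map}(\Lambda Y,Z)\to\operatorname{Map}(TY,Z)$ over $f$ is contractible. ∎

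For $g\in\Gamma$ put $S_g=\{a\in M:\bar a\in\bar Pg\}$. Since $\theta_M$ is surjective on $\pi_0$, we can write $g=\bar t^{-1}\bar s$ with $s,t\in M$. Then
$$s\in S_{\bar s}\subset S_g. \tag{4.1}$$
Using $\langle\!\langle-\rangle\!\rangle$ for normal closure in $\Pi_u$, define
$$J(u,g)=\langle\!\langle\,\rho_a(\Pi_{u\bar a^{-1}}):a\in S_g\,\rangle\!\rangle,\qquad J'(u,g)=\langle\!\langle\,\rho_a(N_{u\bar a^{-1}}):a\in S_g\,\rangle\!\rangle\subset N_u .$$

**Proposition 4.2.** *On the component of $\Lambda(M\times M)$ over $(u,v)\in\Gamma\times\Gamma$, the kernel of $\pi_1(\kappa_{M,M})$ is*
$$N_u/J'(u,v^{-1}u)\ \times\ N_v/J'(v,u^{-1}v).$$

*Proof.* The orbit map of $(a,b)\in M\times M$ induces $(\rho_a,\rho_b)\colon TM\to TM\times TM$. This sends $W_w$ into $W_u\times W_v$ exactly when $w\bar a=u$ and $w\bar b=v$. A given $a$ occurs in such a triple $(a,b,w)$ exactly when $a\in S_{v^{-1}u}$. Likewise, $b$ occurs exactly when $b\in S_{u^{-1}v}$.

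The subgroups $(\rho_a,\rho_b)_*N_w$ are perfect. By Lemmas 4.1 and 2.2, the kernel of $\pi_1(\theta_{M\times M})$ on $W_u\times W_v$ is
$$J'(u,v^{-1}u)\times J'(v,u^{-1}v).$$
The kernel of $\pi_1(\theta_M\times\theta_M)$ is $N_u\times N_v$. Since $\pi_1(\theta_{M\times M})$ is surjective, the result follows. ∎

**Lemma 4.3.** *We have $J'(u,g)=N_u$ if and only if $J(u,g)=\Pi_u$.*

*Proof.* Abbreviate the two subgroups to $J'$ and $J$. The set $S_g$ is nonempty and each $\rho_a$ is an isomorphism on $H_1$. So $J$ surjects onto $\Pi_u/N_u$. If $J'=N_u$, it follows that $J=\Pi_u$.

For the converse, we show that $J/J'$ is always central in $\Pi_u/J'$. Let $a\in S_g$ and $w=u\bar a^{-1}$, and use a base point of $W_w$ and its image under $\rho_a$. Take $\beta\in\Pi_w$ and $\alpha\in\Pi_u$. At some stage $i$ they are represented by loops
$$\beta\in\pi_1(M,y),\qquad\alpha\in\pi_1(M,ya).$$

Apply Lemma 3.2 to the image of $\beta$ under $M\to G$. We obtain $t=t_{j,i}$ and $\gamma\in\pi_1(M,t)$ such that $\gamma\cdot y$ and $t\cdot\beta$ agree in $\pi_1G$. As loops at stage $j$ they therefore agree modulo $N_w$. Hence
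$$\rho_a(\beta)\equiv\gamma\cdot ya\pmod{J'} .$$

At stage $j$ the element $\alpha$ is represented by $t\cdot\alpha$. This commutes with $\gamma\cdot ya$, because the two loops are the images of $(1,\alpha)$ and $(\gamma,1)$ under
$$\pi_1(M,t)\times\pi_1(M,ya)\to\pi_1(M,tya).$$
This proves centrality. If $J=\Pi_u$, then $\Pi_u/J'$ is abelian, so $J'=N_u$. ∎

**Proposition 4.4.** *The map $\delta$ is an equivalence if and only if (F) holds.*

*Proof.* By (2.1), Corollary 3.4, (A3) and Proposition 4.2, $\delta$ is an equivalence if and only if $J'(u,g)=N_u$ for all $u,g\in\Gamma$. By Lemma 4.3 and (4.1), this is equivalent to
$$J(u,\bar s)=\Pi_u\quad\text{for all }u\in\Gamma,\ s\in P. \tag{4.2}$$

The subgroups $K_s$ are preserved by left translation and by change of base point. Loops and homotopies in a telescope come from a finite stage. So for a point $x$ at stage $i$ of $W_u$,
$$J(u,\bar s)=\operatorname{colim}_jK_s(t_{j,i}x)\ \subset\ \operatorname{colim}_j\pi_1(M,t_{j,i}x)=\Pi_u .$$
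Taking $i=0$ shows that (4.2) implies (F).

Conversely, assume (F), and let $\gamma\in\pi_1(M,x)$ be a loop at stage $i$. Choose $t$ with $t\cdot\gamma\in K_s(tx)$. By (3.1) there is $j$ with $[t_{j,i}]\in P[t]$. Then $t_{j,i}\cdot\gamma\in K_s(t_{j,i}x)$, which proves (4.2). ∎

Let $D=M\times_PM$ be the $M$-space of pairs of points lying in the same component. Let $G_1$ be the identity component of $G$.

**Proposition 4.5.** *The composite $D_{hM}\to Q(M)\to G$ is an equivalence onto $G_1$.*

*Proof.* Since $T$ preserves pullbacks and $TP=\pi_0TM$, we have $TD=\coprod_uW_u\times W_u$. Consider
$$TD\xrightarrow{\ \theta_D\ }\Lambda D\longrightarrow G\times_\Gamma G .$$
The composite is acyclic, with kernels $N_u\times N_u$ on fundamental groups. By (A2), the second map is acyclic.

The orbit map of $(1,1)\in D$ shows that the kernel of $\pi_1(\theta_D)$ contains the diagonal copy of $N_u$. By Lemma 2.2 it contains $N_u\times N_u$. So the second map is injective on fundamental groups, and it is an equivalence by (A3). Now take $G$-orbits. ∎

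## 5. Proofs of Theorems B(1) and C

We first remove the countability assumption. Model $M$ by a simplicial monoid. Besides (H) and (F), consider the condition

> **(Ab)** All fundamental groups of $Q(M)$ are abelian.

**Lemma 5.1.** *Each of (H), (F) and (Ab) passes to directed unions of simplicial monoids. If $M$ satisfies some subset of these conditions, then $M$ is the directed union of its countable simplicial submonoids that satisfy the same subset.*

*Proof.* Consider the invariants $P$, $\Gamma$, $H_*M$, and the fundamental groupoids of $M$ and $Q(M)$. Here $Q(M)$ is modelled by the diagonal of the bar construction. These invariants commute with directed unions, and they are countable when $M$ is countable.

Each instance of each condition starts from finitely many elements of these invariants, possibly subject to an equation. It asks for finitely many further elements satisfying finitely many equations. For (F), the further elements are $t$, loops $\beta_k$, points $a_k,b_k$ and paths $p_k$, and the equations are
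$$\bar a_k=\bar b_k\bar s,\qquad t\cdot\gamma=\prod_kp_k(\beta_k\cdot a_k)p_k^{-1}.$$
Every instance in a directed union comes from some member, and a solution there gives a solution in the union. This proves the first claim.

For the second claim, let $M_0\subset M$ be a countable simplicial submonoid. It has countably many instances of the chosen conditions. Each acquires a solution after adjoining finitely many simplices of $M$. So all of them have solutions in a countable submonoid $M_1\supset M_0$. Iterating, we obtain a countable submonoid $\bigcup_kM_k$ that contains $M_0$ and satisfies the chosen conditions. ∎

The spaces $Q(M)$, $G$, $G_1$ and $D_{hM}$ all commute with filtered colimits in $M$.

*Proof of Theorem B(1).* If (H) holds, then Lemma 5.1 and Corollary 3.4 exhibit $\delta$ as a filtered colimit of acyclic maps. So $\delta$ is acyclic. If (F) also holds, Proposition 4.4 similarly exhibits $\delta$ as a filtered colimit of equivalences.

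Conversely, suppose that (H) holds and $\delta$ is an equivalence. Then (Ab) holds. So $M$ is a directed union of countable submonoids $M'$ satisfying (H) and (Ab). For each $M'$, the map $\delta$ is acyclic and its source has abelian fundamental groups. It is therefore an equivalence by (A3). By Proposition 4.4 each $M'$ satisfies (F), and hence so does $M$. ∎

*Proof of Theorem C.* Lemma 5.1 and Proposition 4.5 give $D_{hM}\simeq G_1$.

The first projection $D\to M$ is a map of $M$-spaces, with the diagonal as a section. Its fibre over $x$ is the component $B\operatorname{Aut}(x)$ of $x$. Unstraightening gives
$$D_{hM}\simeq\operatorname{colim}_{x\in\mathbf EM}B\operatorname{Aut}(x),$$
and the section makes this a diagram of pointed connected spaces.

Since $\mathbf EM$ has an initial object, it is weakly contractible, so the colimit is also the colimit in pointed spaces. Now apply the equivalence $\Omega$ from pointed connected spaces to $\mathbb E_1$-groups. ∎

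## 6. Proof of Theorem B(2)

Assume that $\delta$ is a homology isomorphism. We use $\Lambda$ on $\operatorname{Fun}(\mathbf BM,D(\mathbb Z))$. Call an object of this category *discrete* if its homology is concentrated in degree zero. The discrete objects are the left $\mathbb Z[P]$-modules.

The functor $\Lambda$ preserves connective objects. For discrete $V$ we have
$$H_0\Lambda V=P^{-1}V:=\mathbb Z[\Gamma]\otimes_{\mathbb Z[P]}V .$$
Call $V$ *torsion* if each of its elements is killed by an element of $P$. In both cases of the theorem we will prove:

* **(a)** The functor $P^{-1}$ is exact, and $P^{-1}V=0$ exactly when $V$ is torsion.
* **(b)** $\Lambda V$ is discrete whenever $V$ is discrete.

**These statements imply (H).** Let $V$ be connective. Applying $\Lambda$ to its Postnikov truncations and using (b) gives
$$H_q\Lambda V\cong P^{-1}H_qV\quad\text{for all }q.$$
Take $V$ to be the cofibre of $r_s\colon C_*M\to C_*M$. Right multiplication by $s$ is an equivalence on $G$, so $\Lambda V=0$. By (a), $H_*V$ is torsion. The long exact sequence then shows that the kernel and cokernel of $r_s$ on $H_*M$ are torsion. This is (H).

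**The left cancellative case.** The set $\pi_0Q(M)$ is the quotient of $P\times P$ by the equivalence relation generated by $(a,b)\sim(ta,tb)$. By left cancellation, the diagonal and its complement are both $P$-invariant. The diagonal is therefore exactly the class of $(1,1)$.

Injectivity of $\pi_0\delta$ now shows that $P$ embeds in $\Gamma$. Surjectivity shows that every element of $\Gamma$ has the form $t^{-1}b$ with $t,b\in P$. Writing $as^{-1}$ in this form shows that any $a,s\in P$ have a common left multiple. So $\mathbb Z[\Gamma]$ is the directed union of the free right modules $t^{-1}\mathbb Z[P]$. This proves (a).

Regard $P$ as an $M$-space. The diagonal $P\to P\times P$ is the inclusion of a summand, so $\Lambda P\to\Lambda(P\times P)$ is an inclusion of components. Its composite with $\kappa_{P,P}$ is the diagonal of $\Lambda P$. By Lemma 2.1, $\kappa_{P,P}$ is a homology isomorphism.

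It follows that, for each component $X$ of $\Lambda P$, the diagonal $X\to X\times X$ is a homology isomorphism. In the lowest positive degree $q$ with $H_qX\neq0$, this map would be the diagonal $H_qX\to H_qX\oplus H_qX$, which is not surjective. So $X$ is acyclic.

Thus $\Lambda\mathbb Z[P]=C_*\Lambda P$ is discrete, and (b) holds for free modules. For general $V$, choose an exact sequence $0\to V'\to L\to V\to0$ with $L$ free. By (a),
$$H_1\Lambda V=\ker(P^{-1}V'\to P^{-1}L)=0.$$
Also $H_{q+1}\Lambda V\cong H_q\Lambda V'$ for $q\ge1$. Induction on $q$ proves (b).

**The finitely generated commutative case.** Statement (a) is ordinary localization of a commutative ring.

Give derived tensor products over $\mathbb Z$ the diagonal action. The natural map
$$\Lambda(V\otimes V')\to\Lambda V\otimes\Lambda V' \tag{6.1}$$
is an equivalence for $V=V'=C_*M$, by (2.1). By colimits and shifts it is always an equivalence.

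Let $\mathfrak q\subset\mathbb Z[P]$ be a prime ideal that meets $P$. Let $I$ be the module $\mathbb Z$ on which $p\in P$ acts by $0$ if $p\in\mathfrak q$ and by $1$ otherwise. Then $I\otimes I\simeq I$, so
$$\Lambda I\simeq\Lambda I\otimes\Lambda I.$$
Since $P^{-1}I=0$, the complex $\Lambda I$ lies in degrees $\geq1$. It therefore lies in degrees $\ge2^k$ for every $k$, so $\Lambda I=0$. As $\mathbb Z[P]/\mathfrak q\simeq(\mathbb Z[P]/\mathfrak q)\otimes I$, the equivalence (6.1) gives $\Lambda(\mathbb Z[P]/\mathfrak q)=0$.

The ring $\mathbb Z[P]$ is Noetherian. So every finitely generated torsion module has a finite filtration with quotients $\mathbb Z[P]/\mathfrak q$, where each $\mathfrak q$ is a prime meeting $P$. By filtered colimits, $\Lambda$ kills all torsion modules.

For any discrete $V$, the map $V\to P^{-1}V$ has torsion kernel and cokernel. Hence $\Lambda V\simeq\Lambda P^{-1}V\simeq P^{-1}V$. This proves (b), and completes the proof of Theorem B. ∎

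## 7. Proof of Theorem A, and examples

**Corollary 7.1.** *Conditions (H) and (F) hold, and hence $\delta$ is an equivalence, in each of the following cases.*

1. *For each $s\in M$ there is an automorphism $\phi$ of the monoid $M$ such that $x\mapsto sx$ is homotopic to $x\mapsto\phi(x)s$.*
2. *For each $s\in M$ and each component $X\subset M$ there is $t\in M$ such that $x\mapsto tsx$ and $x\mapsto txs$ are homotopic on $X$.*

*Proof.* (1) In homology we have $s\alpha=\phi(\alpha)s$, which gives the first half of (H). If $\alpha s=0$, then $s\phi^{-1}(\alpha)=0$. Applying $\phi$ gives $\phi(s)\alpha=0$, which is the second half. Finally, $s\cdot\gamma$ is freely homotopic to $\phi(\gamma)\cdot s$, which gives (F).

(2) On $\pi_0$ the hypothesis gives $(ts)x=(tx)s$. So any finite subset of $P$ has a common left multiple, and one $t$ can serve for finitely many components. Thus for each $\alpha\in H_*M$ there is $t$ with $ts\alpha=t\alpha s$. This gives both halves of (H). For suitable $t$, the loop $ts\cdot\gamma$ is freely homotopic to $(t\cdot\gamma)\cdot s$, which gives (F). ∎

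Theorem A is case (1) with $\phi=\mathrm{id}$.

### Examples where the theorem applies

Let $S$ be a monoidal groupoid in which the functors $-\otimes x$ are faithful. The mapping spaces of $\mathbf GS$ are fibres of the maps $(r_a,r_b)\colon S\to S\times S$, so they are discrete. Thus $\mathbf GS$ is Quillen's ordinary category $S^{-1}S$; see [Le, §3]. In each of the following examples we therefore get $|S^{-1}S|\simeq|S|^{\rm gp}$.

**Example 7.2 (no hexagon axioms).** It suffices that such an $S$ have isomorphisms $s\otimes x\cong x\otimes s$ that are natural in $x$. This covers groupoids of crystals with the commutor of [HK], which is not a braiding.

**Example 7.3 (alternating and special linear groups).** Consider $\coprod_nBA_n$, or $\coprod_nBSL_n(R)$ for a commutative ring $R$, under block sum. The homomorphisms
$$g\mapsto1_2\oplus1_s\oplus g\qquad\text{and}\qquad g\mapsto1_2\oplus g\oplus1_s$$
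are conjugate by an even permutation, since the sign can be corrected in the first two coordinates. So Corollary 7.1(2) applies.

The monoid $\coprod_nBA_n$ is not even homotopy commutative. Indeed, the embeddings $g\mapsto 1\oplus g$ and $g\mapsto g\oplus1$ of $A_5$ in $A_6$ are conjugate by a unique element of $\Sigma_6$. That element is a 6-cycle, which is odd.

**Example 7.4 (Hurwitz monoids).** Let $c$ be a conjugation-invariant subset of a group. Let $M=\coprod_n(c^n)_{h\mathrm{Br}_n}$ under concatenation, where the braid generators act by $(g,h)\mapsto(ghg^{-1},g)$. Block braiding gives a natural isomorphism $sx\cong\phi(x)s$, where $\phi$ is conjugation by the product of the entries of $s$. So Corollary 7.1(1) applies, although $P$ is generally not commutative.

### Examples showing sharpness

**Example 7.5 ((H) without (F)).** Let $X$ be an acyclic space with $\pi_1X\ne1$, such as the punctured Poincaré sphere. Put
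$$M=\{1\}\sqcup(\mathbb N_{>0}\times X),\qquad(m,x)(n,y)=(m+n,y).$$
Then $P=\mathbb N$ and $H_*M=\mathbb Z[\mathbb N]$, so (H) holds. Right multiplication by any $a\ne1$ is constant on each component, whereas left multiplication is injective on fundamental groups. So (F) fails, and $\delta$ is acyclic but not an equivalence.

In particular, commutativity of the Pontryagin ring cannot replace the hypothesis of Theorem A.

**Example 7.6 ((F) without (H)).** The free monoid $M=\coprod_n(S^2)^n$ has $P=\mathbb N$ and simply connected components, so (F) holds. Its homology is the free associative ring on classes $x_0$ and $x_2$ of degrees $0$ and $2$. No element $x_0^kx_2$ lies in $(H_*M)x_0$, so (H) fails. By Theorem B(2), $\delta$ is not a homology isomorphism.

**Example 7.7 (a hypothesis on $P$ is needed in Theorem B(2)).** Let $X$ be a countably infinite set with a free involution $\sigma$. Let $M$ be the discrete monoid of equivariant self-maps of $X$.

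An equivariant bijection $X\cong X\sqcup X$ gives $M\times M\cong M$ as left $M$-sets, so $Q(M)\simeq*$. It also shows that $\mathbf BM$ has binary coproducts, so $BM\simeq*$. Thus $\delta$ is an equivalence.

Now let $s\colon X\to X\sqcup X\cong X$ be the first inclusion, and let $b=\mathrm{id}\sqcup\sigma$. Then $(1-b)s=0$ in $\mathbb Z[M]$. But $t\ne tb$ for every $t\in M$, because $\sigma$ is free. So (H) fails.

## 8. Proof of Theorem D

We regard a monoid as a simplicial object $X_\bullet$ whose Segal maps $X_k\to X_1^k$ are equivalences for all $k\ge0$. It is a group object if the shear map $(d_2,d_1)\colon X_2\to X_1\times X_1$ is also an equivalence.

The simplicial object $Q_\bullet M$ is obtained by taking $M$-orbits of the Čech nerve of $M\to*$ in left $M$-objects. For spaces it appears in [Le, §5]. We reduce to spaces by way of presheaves; a related reduction is used in [BEH+, §3].

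**Step 1: spaces.** Suppose $\delta$ is an equivalence. By Lemma 2.1, $\Lambda(M^{k+1})\simeq G^{k+1}$ for all $k\geq 0$. Taking $G$-orbits shows that $Q_\bullet M\to Q_\bullet G$ is an equivalence.

The functor $(-)_{hG}$ is an equivalence from $G$-spaces to spaces over $BM$. So $Q_\bullet G$ is the Čech nerve of $*\to BM$, which is the group object $\Omega BM$. These identifications are natural in $M$.

**Step 2: presheaves.** Enlarge the universe so that $\mathcal C$ is small, and let $y$ be its Yoneda embedding.

If $M$ is homotopy commutative, then so is each $\operatorname{Map}(U,M)$, which therefore satisfies (H) and (F) by Corollary 7.1. So under either hypothesis, Theorem B and Step 1 apply objectwise to $yM$. We obtain a group completion
$$yM\to Q_\bullet(yM)$$
of monoids in presheaves.

**Step 3: return to $\mathcal C$.** Call a map of presheaves $F\to F'$ a *$\mathcal C$-equivalence* if
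$$\operatorname{Map}(F'\times yU,yZ)\to\operatorname{Map}(F\times yU,yZ)$$
is an equivalence for all $U,Z\in\mathcal C$. These maps have the following properties.

* They satisfy two-out-of-three and are closed under colimits.
* They are closed under products with representables. By colimits, they are closed under products with any presheaf, and hence under finite products.
* A $\mathcal C$-equivalence between representables is an equivalence.
* For a simplicial object $X_\bullet$ of $\mathcal C$, the map $|yX_\bullet|\to y|X_\bullet|$ is a $\mathcal C$-equivalence. This is the hypothesis on $\mathcal C$.

Apply the last property to bar constructions. It shows that
$$Q_\bullet(yM)\to y(Q_\bullet M) \tag{8.1}$$
is a $\mathcal C$-equivalence in each simplicial degree.

The Segal and shear maps of the source of (8.1) are equivalences. So those of the target are $\mathcal C$-equivalences between representables, and hence equivalences. Thus $Q_\bullet M$ is a group object.

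Composing $yM\to Q_\bullet(yM)$ with (8.1) defines a monoid map $M\to Q_\bullet M$. For a group object $H$ of $\mathcal C$, we have equivalences of mapping spaces of simplicial objects
$$\operatorname{Map}(Q_\bullet M,H)\simeq\operatorname{Map}(Q_\bullet(yM),yH)\simeq\operatorname{Map}(yM,yH)\simeq\operatorname{Map}(M,H).$$
The first follows from (8.1), because these mapping spaces are limits of degreewise mapping spaces. The second is Step 2. This is the universal property of the group completion.

**Step 4: the remaining assertions.** For (1), Lemma 2.1 gives an objectwise equivalence
$$(yM\times yY)_{h\,yM}\simeq(yM)^{\rm gp}\otimes_{yM}yY .$$
By Step 3, the left side maps by a $\mathcal C$-equivalence to $y((M\times Y)_{hM})$. The right side maps by a $\mathcal C$-equivalence to $y(M^{\rm gp}\otimes_MY)$. These two objects of $\mathcal C$ therefore corepresent the same functor.

For (2), use additivity [HA, §5.1.2] to regard $M$ as an $\mathbb E_{n-1}$-monoid in the $\infty$-category of monoids in $\mathcal C$. This is a diagram satisfying a Segal condition. Its values are finite powers of $M$, and they are all homotopy commutative. Since $\Delta^{\rm op}$ is sifted, $Q_\bullet$ preserves finite products. Applying $Q_\bullet$ to the diagram therefore gives a grouplike $\mathbb E_n$-monoid. It has the required universal property because it has that property at each object of the diagram.

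For (3), the functors $B$ and $\Omega$ are inverse equivalences between group objects and pointed connected objects of an $\infty$-topos [HTT, Lemma 7.2.2.11]. So for every group object $H$,
$$\operatorname{Map}(M,H)\simeq\operatorname{Map}_*(BM,BH)\simeq\operatorname{Map}(\Omega BM,H).$$
Hence $\Omega BM$ is also the group completion of $M$, and it agrees with $Q_\bullet M$. ∎
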